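\documentclass[12pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{propB}{Proposition B}

\title{A positive density of Ramanujan primes for GL$(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Fix a number field $F$. By a cusp form on GL$(n)/F$, or a cusp form of degree $n$, we mean a unitary cuspidal automorphic representation $\pi$ of GL$(n,\A_F)$. Let $v$ be a prime of $F$, of norm $Nv$. If $\pi_v$ is unramified, it is described by its Langlands class
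$$
A_v(\pi)=\{\alpha_{1,v},\dots,\alpha_{n,v}\},
$$
which we regard both as a multiset and as a diagonal matrix, with trace $a_v(\pi)$. Following Ramakrishnan ([Ra2]), we call $v$ a {\bf Ramanujan prime} for $\pi$ if $\pi_v$ is tempered. In the unramified case this says that $|\alpha_{j,v}|=1$ for all $j$. The Ramanujan conjecture predicts that the set $\cR(\pi)$ of such primes contains every prime.

\medskip

For $n=2$, Ramakrishnan ([Ra1]) proved that $\cR(\pi)$ has lower Dirichlet density at least $9/10$, and Kim and Shahidi ([KSh2]) raised this to $34/35$. Luo and Zhou ([LZ]) obtained the latter bound in natural density for Maass forms over $\Q$.

For an arbitrary cusp form on GL$(3)$ much less has been proved. The main theorem of [Ra2] says that $\cR(\pi)$ is infinite when $F=\Q$. Yang ([Y]) extended this to every $F$ and to certain ray classes, by showing that a sum of $(\log Nv)Nv^{-1/2}$ over Ramanujan primes diverges. These results allow $\cR(\pi)$ to have density zero, and to our knowledge that possibility had not been excluded, even over $\Q$.

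\medskip

We show that the Ramanujan primes form a majority in every ray class. Put
\begin{equation}\label{delta}
\delta\,=\,1-\min_{0<r<3}\frac{(r^2-2r+2)(4-r)}{r(3-r)^3}\,=\,0.6264\dots
\end{equation}

\begin{thmA}
Let $F$ be any number field, $\pi$ any cusp form on GL$(3)/F$, and $\cC$ any ray class of $F$. Then
$$
\liminf_{x\to\infty}\,
\frac{\#\{v\in \cC\cap\cR(\pi): Nv\le x\}}{\#\{v\in\cC: Nv\le x\}}
\,\ge\,\delta\,>\,\frac58 .
$$
In particular, $\cR(\pi)$ has lower natural density at least $\delta$.
\end{thmA}

The modulus of $\cC$ may involve real places, so over $\Q$ the theorem covers all reduced arithmetic progressions. It also shows that any two cusp forms on GL$(3)/F$ are simultaneously tempered at more than a quarter of the primes.

\medskip

Here is the idea of the proof. The arguments of [Ra2] and [Y] start from the fact that $|a_v(\pi)|>1$ when $\pi_v$ is unramified and non-tempered, while $|a_v(\pi)|^2$ has mean $1$. This leaves no margin: the non-tempered class $\{R,R^{-1},-1\}$ has trace arbitrarily close to $1$. Even the fourth moment of $|a_v(\pi)|$, expected to be $2$, would not by itself give a positive density, since it could be carried by a sparse set of large values. So we change the test function. For a diagonal $A\in{\rm GL}(3,\C)$, let $e_1,e_2,e_3$ be the elementary symmetric functions of its entries, and for real $r$ put
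\begin{equation}\label{fr}
f_r(A)\,=\,|e_1^2-re_2|^2 .
\end{equation}
For instance $f_1(A)=|\tr\Sym^2A|^2$. The sign of the discriminant of $A$ forces $f_1>8/3$ at every non-tempered class, whereas $f_1$ has mean $1$ for a general $\pi$. This gives the density $5/8$, and varying $r$ gives $\delta$. The use of a non-negative combination of characters to bound the exceptional set goes back to [Ra1] and [KSh2].

To compute the mean of $f_r$ we rely on a deep recent result of other authors. Let $\Ad$ be the $8$-dimensional representation of GL$(3,\C)$ on matrices of trace zero.

\medskip

\noindent{\bf The adjoint lift} (Gan, Shin and Takanashi, [GST], Corollary 3.11). {\it For every cusp form $\pi$ on GL$(3)/F$ there is an isobaric sum $\Pi$ of (unitary) cusp forms, of total degree $8$, such that $A_v(\Pi)=\Ad(A_v(\pi))$ for almost all $v$.}

\medskip

This was first proved by Gan ([Ga], Theorem 7.2) for $\pi$ having a discrete series component at a finite place. It rests on the stable twisted trace formula ([MW2]), and hence on the twisted weighted fundamental lemma, completed in [HD]. We cite [Ga], [GST] and [HD] in their preprint versions. From the lift we deduce the next statement, in which a {\it self-twist} of a cusp form $\tau$ means a Hecke character $\chi\ne1$ with $\tau\otimes\chi\simeq\tau$.

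\begin{propB}
Let $\pi$ be a cusp form on GL$(3)/F$ with adjoint lift $\Pi$. Then at least one of the following holds.
\begin{itemize}
\item[\rm(i)] All but finitely many primes are Ramanujan primes for $\pi$.
\item[\rm(ii)] $\Pi$ has a self-dual cuspidal summand of degree $3$ with no self-twist.
\item[\rm(iii)] For every real $r$, every class $\cC$ in a ray class group of order $h$, and every sufficiently large finite set $S$ of places,
$$
\sum_{\substack{v\notin S,\ k\ge1\\ v^k\in\cC,\ Nv^k\le x}}
f_r\bigl(A_v(\pi)^k\bigr)\log Nv\ \sim\ (r^2-2r+2)\,\frac xh
\qquad(x\to\infty).
$$
\end{itemize}
\end{propB}

We do not prove that $\cR(\pi)$ has density one. By the Gelbart--Jacquet lift, that would imply the corresponding statement for GL$(2)$. In section 3 we show that $\delta$ is exactly the best constant obtainable from moments of degree at most four.

\section{How Theorem A follows from Proposition B}

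Call a diagonal matrix $A\in{\rm GL}(n,\C)$ {\it Hermitian} if the multiset of its entries is stable under $\alpha\mapsto1/\overline\alpha$. The Langlands classes of a cusp form are Hermitian in this sense, by unitarity, and so are their powers.

Let $A=\{\alpha_1,\alpha_2,\alpha_3\}$ be Hermitian. Then $|e_3|=1$ and $e_2=e_3\overline e_1$. We work with the real numbers
$$
y=|e_1|^2=\frac{e_1e_2}{e_3},\qquad
u=2\,\Re\,\frac{e_1^3}{e_3}=\frac{e_1^3}{e_3}+\frac{e_2^3}{e_3^2}.
$$
Expanding \eqref{fr} gives
\begin{equation}\label{fyu}
f_r(A)=y^2-ru+r^2y .
\end{equation}
The characteristic polynomial of $A$ has discriminant
$e_1^2e_2^2-4e_2^3-4e_1^3e_3+18e_1e_2e_3-27e_3^2$. Dividing it by $-e_3^2$, we obtain
\begin{equation}\label{disc}
D:=\prod_{i\ne j}\Bigl(1-\frac{\alpha_i}{\alpha_j}\Bigr)=27-18y+4u-y^2 .
\end{equation}
For $0<r<3$, set
$$
m(r)=\frac{r(3-r)^3}{4-r},\qquad y_r=\frac{r(9-2r)}{4-r}.
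$$

\begin{lemma}\label{local}
Let $A\in{\rm GL}(3,\C)$ be Hermitian, with an entry off the unit circle. Then exactly two of the eight eigenvalues of $\Ad(A)$ lie on the unit circle, $D<0$, and
$$
f_r(A)>m(r)\qquad(0<r<3).
$$
\end{lemma}

\begin{proof}
We have $A=\{aR,aR^{-1},b\}$ with $R>1$ and $|a|=|b|=1$. With $w=a/b$,
$$
\Ad(A)=\{1,\,1,\,R^2,\,R^{-2},\,wR,\,\overline wR,\,wR^{-1},\,\overline wR^{-1}\}.
$$
This gives the first assertion, and also
$$
D=-(R-R^{-1})^2\,|1-wR|^2\,|1-wR^{-1}|^2<0 .
$$
By \eqref{fyu} and \eqref{disc},
$$
f_r(A)+\frac r4D=\Bigl(1-\frac r4\Bigr)y^2-\frac{r(9-2r)}2\,y+\frac{27r}4 .
$$
Complete the square, using $27(4-r)-r(9-2r)^2=4(3-r)^3$. The result, valid for every Hermitian $A$, is
\begin{equation}\label{square}
f_r(A)=m(r)+\Bigl(1-\frac r4\Bigr)(y-y_r)^2-\frac r4D .
\end{equation}
The last assertion follows.
\end{proof}

From now on $S$ is a finite set of places, containing the archimedean ones and the divisors of the modulus of $\cC$. We take it so large that outside $S$ all the representations in question are unramified and all the lifts have the expected Langlands classes. We write $\tilde\tau$ for the contragredient of $\tau$ and $\omega_\tau$ for its central character.

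We need the following facts about two cusp forms $\tau,\tau'$ of any degrees ([JS], [Sh1], [MW1]). The series
$$
-\frac{d}{ds}\log L^S(s,\tau\times\tau')=
\sum_{v\notin S}\sum_{k\ge1}
\frac{\tr\bigl(A_v(\tau)^k\bigr)\tr\bigl(A_v(\tau')^k\bigr)\log Nv}{Nv^{ks}}
$$
converges absolutely for $\Re(s)>1$. The function $L^S(s,\tau\times\tau')$ is meromorphic and has no zero on $\Re(s)=1$. It has a pole at $1+it$ if and only if $\tau'\otimes|\cdot|^{it}\simeq\tilde\tau$, and that pole is simple. Consequently, if $\Sigma$ is an isobaric sum of cusp forms, the order of the pole of $L^S(s,\Sigma\times\tilde\tau)$ at $s=1$ is the multiplicity of $\tau$ in $\Sigma$.

\begin{lemma}\label{tauber}
Let $\cC$ be a class in a ray class group $H$ of order $h$. Let $c>0$, and let $b(v,k)\ge0$ be given for $v\notin S$, $k\ge1$. Suppose that for every character $\chi$ of $H$ the series
$$
Z(s,\chi)=\sum_{v\notin S}\sum_{k\ge1}\frac{b(v,k)\chi(v)^k\log Nv}{Nv^{ks}}
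$$
converges for $\Re(s)>1$ and extends holomorphically to $\Re(s)\ge1$, except that $Z(s,1)$ has a simple pole of residue $c$ at $s=1$. Then
\begin{equation}\label{mean}
\sum_{\substack{v\notin S,\ k\ge1\\ v^k\in\cC,\ Nv^k\le x}}b(v,k)\log Nv\ \sim\ \frac{cx}h .
\end{equation}
Moreover, whenever \eqref{mean} holds with $b(v,k)\ge0$, and $m>0$, the primes $v\in\cC$ with $b(v,1)\ge m$ have upper natural density at most $c/m$ relative to $\cC$.
\end{lemma}

\begin{proof}
The Dirichlet series $h^{-1}\sum_\chi\overline\chi(\cC)Z(s,\chi)$ consists of the terms of $Z(s,1)$ with $v^k\in\cC$, so it has non-negative coefficients. The Wiener--Ikehara theorem gives \eqref{mean}.

For the second assertion fix $0<\varepsilon<1$, and keep in \eqref{mean} only the terms with $k=1$, $b(v,1)\ge m$ and $Nv>x^{1-\varepsilon}$. We find that the number of primes in question of norm at most $x$ is at most
$$
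\Bigl(\frac{c}{m(1-\varepsilon)}+o(1)\Bigr)\frac{x}{h\log x}+O(x^{1-\varepsilon}).
$$
The number of all primes in $\cC$ of norm at most $x$ is asymptotic to $x/(h\log x)$. Now let $\varepsilon\to0$.
\end{proof}

{\it Proof of Theorem A.} \, We go through the three cases of Proposition B. In case (i) there is nothing to prove.

In case (ii), let $\tau$ be the given summand. Every self-dual cusp form on GL$(3)/F$ has the form $\Ad(\sigma)\otimes\nu$, where $\Ad(\sigma)$ is the Gelbart--Jacquet lift of a cusp form $\sigma$ on GL$(2)/F$ and $\nu^2=1$ ([Ra3]). Write $\tau$ in this way, and let $v\notin S$ be a prime where $\pi$ is not tempered. The three entries of $A_v(\tau)$ form a sub-multiset of $\Ad(A_v(\pi))$, so by Lemma \ref{local} one of them is off the unit circle. Hence $A_v(\sigma)=\{aT,aT^{-1}\}$ with $|a|=1$ and $T>1$, and
$$
|a_v(\tau)|=1+T^2+T^{-2}>3 .
$$
Take $b(v,k)=|\tr(A_v(\tau)^k)|^2$. Then $-Z(s,\chi)$ is the logarithmic derivative of $L^S(s,(\tau\otimes\chi)\times\tilde\tau)$. As $\tau$ has no self-twist, Lemma \ref{tauber} applies with $c=1$ and $m=9$. So $\cR(\pi)$ has lower density at least $8/9>\delta$ in $\cC$.

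In case (iii), \eqref{mean} holds with $b(v,k)=f_r(A_v(\pi)^k)$ and $c=r^2-2r+2$. By Lemmas \ref{local} and \ref{tauber}, the non-Ramanujan primes have upper density in $\cC$ at most
$$
\kappa(r)=\frac{r^2-2r+2}{m(r)}
$$
for every $r\in(0,3)$. By \eqref{delta}, the minimum of $\kappa$ is $1-\delta$.

It remains to evaluate $\delta$. We have $\kappa(1)=3/8$ and
\begin{equation}\label{quartic}
\begin{gathered}
\frac{\kappa'(r)}{\kappa(r)}=\frac{-q(r)}{r(3-r)(4-r)(r^2-2r+2)},\\
q(r)=r^4-6r^3+12r^2-32r+24 .
\end{gathered}
\end{equation}
Since $q''(r)=12(r-1)(r-2)$, $q'(1)=-22$ and $q'(3)=-14$, the polynomial $q$ is strictly decreasing on $[0,3]$. Also $q(0)=24$ and $q(1)=-1$. So $\kappa$ has its unique minimum at the root $r_0=0.95455\dots$ of $q$, and $\kappa(r_0)=0.37357\dots<3/8$. \qed

\section{Proof of Proposition B}

We first isolate the case in which $\Pi$ is cuspidal and has no self-twist. Gan ([Ga], Theorem 1.3) has described the isobaric decomposition of $\Pi$ completely; see also [Ta], sections 4 and 5. We prove the small part of this that we need, so as to use nothing about $\Pi$ beyond its existence. The use of the exterior cube in step (c) below is taken from those papers.

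We appeal to the following liftings. They hold over every number field, and are needed only at almost all primes.
\begin{itemize}
\item ([AC], Chapter 3, Theorem 4.2.) Let $E/F$ be cyclic of prime degree $\ell$, cut out by the Hecke character $\eta$, and let $\tau$ be a cusp form of degree $n$. The base change $\tau_E$ is a cusp form unless $\eta$ is a self-twist of $\tau$. In that case it is an isobaric sum of $\ell$ cusp forms of degree $n/\ell$.
\item ([GJ].) If $\rho$ is a cusp form of degree $2$ with no self-twist, then $\Ad(\rho)$ is a self-dual cusp form of degree $3$.
\item ([KSh1], [Ki].) The tensor product $\boxtimes$ of cusp forms of degrees $3$ and $2$, and the exterior square of a cusp form of degree $4$, exist as isobaric sums of cusp forms, of total degree $6$.
\end{itemize}
A self-twist $\chi$ of a cusp form of degree $n$ satisfies $\chi^n=1$, as one sees from central characters. So if there is a self-twist, there is one of prime order dividing $n$. Note also that $\Pi$ is self-dual, by strong multiplicity one for isobaric representations ([JS]).

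\begin{lemma}\label{shape}
If neither {\rm(i)} nor {\rm(ii)} of Proposition B holds, then $\Pi$ is cuspidal and has no self-twist.
\end{lemma}

\begin{proof}
By a {\it tower} we mean a field $E$ obtained from $F$ by finitely many (possibly no) successive cyclic extensions of prime degree. If $\pi$ ceases to be cuspidal along a tower, then at the first such step it becomes a sum of three unitary Hecke characters. For almost all $v$ a power of $A_v(\pi)$ then has its entries on the unit circle, and (i) holds.

So $\pi_E$ is cuspidal for every tower $E$, and therefore has no self-twist. The base change $\Pi_E$, formed summand by summand, is an adjoint lift of $\pi_E$. We prove three assertions for every tower $E$. In them, summands are cuspidal and $L$-functions are taken over $E$.

\medskip

(a) {\it $\Pi_E$ has no summand of degree $1$, and its summands of degree $2$ or $3$ have no self-twist.}

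If a character $\chi$ is a summand, then
$$
L^S(s,(\pi_E\otimes\chi^{-1})\times\tilde\pi_E)=L^S(s,\chi^{-1})\,L^S(s,\Pi_E\otimes\chi^{-1})
$$
has a pole at $s=1$, of order at least two if $\chi=1$. As the pole must be simple, $\chi$ is a self-twist of $\pi_E$, which is impossible. A summand of degree $2$ or $3$ with a self-twist would break into characters over a larger tower.

\medskip

(b) {\it If $\Pi_E$ has a summand $\rho$ of degree $2$, it has a self-dual summand of degree $3$.}

By (a), $\Ad(\rho)$ is cuspidal. Put $\Sigma=\pi_E\boxtimes\tilde\rho$. Then
$$
L^S(s,\Sigma\times\tilde\pi_E)=L^S(s,\tilde\rho)\,L^S(s,\Pi_E\times\tilde\rho)
$$
has a pole at $s=1$, so $\pi_E$ is a summand of $\Sigma$. Thus $\Sigma$ is not cuspidal, and
$$
L^S(s,\Sigma\times\tilde\Sigma)=\zeta_E^S(s)\,L^S(s,\Pi_E)\,L^S(s,\Ad(\rho))\,L^S(s,\Pi_E\times\Ad(\rho))
$$
has a pole of order at least two at $s=1$. The second and third factors are regular there. So the last factor has a pole, and $\Ad(\rho)$ is a summand of $\Pi_E$.

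\medskip

(c) {\it $\Pi_E$ is not a sum $\tau\boxplus\tau'$ of two cusp forms of degree $4$.}

Suppose it is. If $\tau$ or $\tau'$ had a self-twist, there would be a quadratic extension $E'/E$ such that $\Pi_{E'}$ has a summand of degree $2$ and no summand of odd degree. This contradicts (b), so neither has a self-twist.

We use the identity $\Ad\otimes\Ad\simeq\Ad\oplus\Lambda^3\Ad$. To check it, let $B=\Ad(A)$ with $A$ diagonal. Then $\det(1-B)=0$ and
$$
\det(1+B)=4e_3^{-2}\prod_{i<j}(\alpha_i+\alpha_j)^2=4\Bigl(\frac{e_1e_2}{e_3}-1\Bigr)^2=4(\tr B)^2 .
$$
On the other hand $\det(1+B)-\det(1-B)=4(\tr B+\tr\Lambda^3B)$, because $\Lambda^j\Ad\simeq\Lambda^{8-j}\Ad$. This proves the identity, which gives
\begin{align*}
L^S(s,\Pi_E\times\Pi_E)={}&L^S(s,\Pi_E)\,L^S(s,\tilde\tau\otimes\omega_\tau)\,L^S(s,\tilde\tau'\otimes\omega_{\tau'})\\
&\times L^S(s,\Lambda^2\tau\times\tau')\,L^S(s,\tau\times\Lambda^2\tau').
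\end{align*}
The left side has a pole at $s=1$, and the first three factors on the right do not. After exchanging $\tau$ and $\tau'$ if necessary, we therefore have
$$
\Lambda^2\tau=\tilde\tau'\boxplus\rho,
$$
with $\rho$ an isobaric sum of cusp forms of total degree $2$. Put $\eta=\omega_\tau\omega_\rho^{-1}$. For a space $V$ of dimension $4$ one has $V\otimes V^*\simeq1\oplus\bigl(\Lambda^2(\Lambda^2V)\otimes\det^{-1}\bigr)$. Hence
$$
L^S(s,(\tau\otimes\eta)\times\tilde\tau)=
L^S(s,\eta)\,\zeta_E^S(s)\,L^S(s,\Lambda^2\tilde\tau'\otimes\omega_\rho^{-1})\,L^S(s,\tilde\tau'\times\tilde\rho).
$$
No factor on the right vanishes at $s=1$. So the left side has a pole there, of order at least two if $\eta=1$. It follows that $\eta$ is a self-twist of $\tau$, a contradiction.

\medskip

Now take $E=F$. If $\Pi$ is not cuspidal, let $d\le4$ be the least degree of a summand. By (a) and (c), $d$ is $2$ or $3$. If $d=2$, then (b) provides a self-dual summand of degree $3$. If $d=3$, the summands have degrees $3$ and $5$, and both are self-dual since $\Pi$ is. In either case (a) shows that (ii) holds, contrary to assumption.

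So $\Pi$ is cuspidal. If it had a self-twist it would have a quadratic one, and its base change to the corresponding quadratic field would contradict (c).
\end{proof}

Next we express $f_r$ through the adjoint representation.

\begin{lemma}\label{chars}
Let $A\in{\rm GL}(3,\C)$ be Hermitian and $B=\Ad(A)$. For every real $r$,
$$
f_r(A)=\tr\Sym^2B+(1-r)\tr\Lambda^2B+(1-r)(2-r)\tr B+(1-r)^2 .
$$
Each of the three traces is $O(1+(\tr B)^2)$, with an absolute constant.
\end{lemma}

\begin{proof}
We have $\tr B=y-1$ and $\tr B^2=|e_1^2-2e_2|^2-1=y^2-2u+4y-1$. Therefore
$$
\tr\Sym^2B=y^2-u+y,\qquad \tr\Lambda^2B=u-3y+1 .
$$
The identity now follows from \eqref{fyu}, and the bounds from $|u|\le2y^{3/2}$.
\end{proof}

{\it Proof of Proposition B.} \, By Lemma \ref{shape} it suffices to prove (iii) when $\Pi$ is cuspidal and has no self-twist. Let $\chi$ be a character of the ray class group. There is a factorization
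\begin{equation}\label{factor}
L^S(s,\Pi\times(\Pi\otimes\chi))=L^S(s,\Pi;\Sym^2\otimes\chi)\,L^S(s,\Pi;\Lambda^2\otimes\chi).
\end{equation}
By Lemma \ref{chars}, applied to the powers of $A_v(\pi)$, the logarithmic derivatives of the two factors are dominated coefficientwise by a constant multiple of that of $\zeta_F^S(s)L^S(s,\Pi\times\Pi)$. So they converge absolutely for $\Re(s)>1$.

Shahidi ([Sh2]) has shown that the incomplete symmetric and exterior square $L$-functions of any cusp form, twisted by any unitary Hecke character, are meromorphic and have no zero on $\Re(s)=1$. Since $\Pi$ is self-dual and has no self-twist, the left side of \eqref{factor} is regular on that line, apart from a simple pole at $s=1$ when $\chi=1$. Hence both factors are regular and non-zero on the line, except that for $\chi=1$ exactly one of them has a simple pole at $s=1$. Let $a$ and $b$ be the orders of pole at $s=1$ of $L^S(s,\Pi;\Sym^2)$ and $L^S(s,\Pi;\Lambda^2)$. Thus $(a,b)$ is $(1,0)$ or $(0,1)$.

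Let $Z_r(s,\chi)$ be the series of Lemma \ref{tauber} formed with the non-negative coefficients $f_r(A_v(\pi)^k)$. By Lemma \ref{chars}, $-Z_r(s,\chi)$ is the linear combination of the logarithmic derivatives of
$$
L^S(s,\Pi;\Sym^2\otimes\chi),\quad L^S(s,\Pi;\Lambda^2\otimes\chi),\quad L^S(s,\Pi\otimes\chi),\quad L^S(s,\chi),
$$
with respective coefficients $1$, $1-r$, $(1-r)(2-r)$ and $(1-r)^2$. So $Z_r(s,\chi)$ converges for $\Re(s)>1$ and extends holomorphically to $\Re(s)\ge1$, except that $Z_r(s,1)$ has at most a simple pole at $s=1$, with residue
$$
a+(1-r)b+(1-r)^2 .
$$
This residue is non-negative for all real $r$, because $Z_r(s,1)\ge0$ for $s>1$. For $(a,b)=(0,1)$ and $r=3/2$ it would equal $-1/4$. Hence $(a,b)=(1,0)$, and the residue is $r^2-2r+2$. Lemma \ref{tauber} now gives (iii). \qed

\section{Why the method stops at $\delta$}

A Hermitian class of determinant $1$ is determined by its trace $z$, which can be any complex number: its entries are the roots of $X^3-zX^2+\overline zX-1$. In the notation of section 1, $y=|z|^2$ and $u=2\,\Re(z^3)$. By \eqref{disc} and Lemma \ref{local}, the class is non-tempered exactly when $D<0$.

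Consider the Rankin--Selberg $L$-functions of pairs taken from $1,\pi,\tilde\pi,\Pi$, together with the symmetric and exterior square $L$-functions of these representations. On such classes, the corresponding characters are polynomials in $z,\overline z$ of total degree at most $4$. Their expected means for a general $\pi$ are given by the Sato--Tate measure $\mu$, the distribution of the trace of a Haar-random element of SU$(3)$. The test function that we used, $f_{r_0}/m(r_0)$, has $\mu$-integral $1-\delta$. No polynomial of degree at most $4$ does better.

\begin{lemma}
Let $P$ be a real-valued polynomial in $z,\overline z$ of total degree at most $4$. Suppose that $P\ge0$ on $\C$, and that $P\ge1$ wherever $D<0$. Then $\int P\,d\mu\ge1-\delta$.
\end{lemma}

\begin{proof}
The measure $\mu$ is invariant under multiplication by cube roots of unity. The invariant monomials of degree at most $4$ are $1,|z|^2,z^3,\overline z^3,|z|^4$, and their $\mu$-integrals are $1,1,1,1,2$. We construct another invariant measure with these moments.

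Take $r=r_0$, so that $y_r=2.222\dots$. Put
$$
X_0=\{0\},\qquad X_1=\{z:z^3=r^3\},\qquad X_2=\{z:|z|^2=y_r,\ D=0\}.
$$
On the circle $|z|^2=y_r$, the equation $D=0$ reads $u=(y_r^2+18y_r-27)/4=4.48\dots$, and this is less than $2y_r^{3/2}=6.62\dots$. So $X_2$ consists of six points, each a limit of points with $D<0$. By continuity, $P\ge1$ on $X_2$. Each $X_j$ is stable under complex conjugation and under multiplication by cube roots of unity.

Let $\mu'$ be the probability measure which spreads the mass $p_j$ evenly over $X_j$, where
$$
p_1=\frac{y_r-2}{r^2(y_r-r^2)}=0.186\dots,\qquad
p_2=\frac{2-r^2}{y_r(y_r-r^2)}=0.373\dots,
$$
and $p_0=1-p_1-p_2$. These values give $\int|z|^2d\mu'=1$ and $\int|z|^4d\mu'=2$.

The function $f_r=|z^2-r\overline z|^2$ vanishes on $X_0\cup X_1$, and by \eqref{square} it equals $m(r)$ on $X_2$. Since $y_r-r^2=m(r)/(3-r)$, we get
$$
\int f_r\,d\mu'=p_2\,m(r)=\frac{(2-r^2)(3-r)(4-r)}{r(9-2r)}=r^2-2r+2+\frac{q(r)}{r(9-2r)},
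$$
with $q$ as in \eqref{quartic}. But $q(r_0)=0$. It follows that $p_2=\kappa(r_0)=1-\delta$, and, by \eqref{fyu}, that $\int u\,d\mu'=2$. By symmetry, $z^3$ and $\overline z^3$ both have $\mu'$-integral $1$.

Thus $\mu$ and $\mu'$ agree on polynomials of degree at most $4$, and
$$
\int P\,d\mu=\int P\,d\mu'\ge p_2=1-\delta .
$$
This proves the Lemma.
\end{proof}

To get past $\delta$ by this kind of argument, one would need information on moments of degree five or more.

\section*{Bibliography}

\begin{description}

\item[{[AC]}] J.~Arthur and L.~Clozel, {\it Simple algebras, base change, and the advanced theory of the trace formula}, Annals of Math. Studies {\bf 120}, Princeton (1989).

\item[{[Ga]}] W.T.~Gan, Triality and adjoint lifting for GL$(3)$, preprint, arXiv:2512.08307.

\item[{[GST]}] W.T.~Gan, S.W.~Shin and Y.~Takanashi, Twisted endoscopy and triality, preprint, arXiv:2612.41383.

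\item[{[GJ]}] S.~Gelbart and H.~Jacquet, A relation between automorphic representations of GL$(2)$ and GL$(3)$, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 11} (1978), 471--542.

\item[{[HD]}] C.~Halleck-Dub\'e, The weighted fundamental lemma for non-split groups, preprint, arXiv:2611.26750.

\item[{[JS]}] H.~Jacquet and J.A.~Shalika, On Euler products and the classification of automorphic forms I \& II, Amer. J. Math. {\bf 103} (1981), 499--558 \& 777--815.

\item[{[Ki]}] H.~Kim, Functoriality for the exterior square of GL$_4$ and the symmetric fourth of GL$_2$, J. Amer. Math. Soc. {\bf 16} (2003), 139--183.

\item[{[KSh1]}] H.~Kim and F.~Shahidi, Functorial products for ${\rm GL}_2\times{\rm GL}_3$ and the symmetric cube for GL$_2$, Ann. of Math. (2) {\bf 155} (2002), 837--893.

\item[{[KSh2]}] H.~Kim and F.~Shahidi, Cuspidality of symmetric powers with applications, Duke Math. J. {\bf 112} (2002), 177--197.

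\item[{[LZ]}] W.~Luo and F.~Zhou, On the Hecke eigenvalues of Maass forms, Amer. J. Math. {\bf 141} (2019), 485--501.

\item[{[MW1]}] C.~Moeglin and J.-L.~Waldspurger, Le spectre r\'esiduel de GL$(n)$, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 22} (1989), 605--674.

\item[{[MW2]}] C.~Moeglin and J.-L.~Waldspurger, {\it Stabilisation de la formule des traces tordue}, Progress in Math. {\bf 316} \& {\bf 317}, Birkh\"auser (2016).

\item[{[Ra1]}] D.~Ramakrishnan, On the coefficients of cusp forms, Math. Res. Letters {\bf 4} (1997), 295--307.

\item[{[Ra2]}] D.~Ramakrishnan, Existence of Ramanujan primes for GL$(3)$, in {\it Contributions to automorphic forms, geometry, and number theory}, Johns Hopkins Univ. Press (2004); arXiv:math/0209140.

\item[{[Ra3]}] D.~Ramakrishnan, An exercise concerning the selfdual cusp forms on GL$(3)$, Indian J. Pure Appl. Math. {\bf 45} (2014), 777--785.

\item[{[Sh1]}] F.~Shahidi, On certain $L$-functions, Amer. J. Math. {\bf 103} (1981), 297--355.

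\item[{[Sh2]}] F.~Shahidi, On non-vanishing of twisted symmetric and exterior square $L$-functions for GL$(n)$, Pacific J. Math. {\bf 181} (1997), no.~3, 311--322.

\item[{[Ta]}] Y.~Takanashi, Twisted endoscopy for triality and adjoint lifting from GL$_3$, preprint, arXiv:2612.41393.

\item[{[Y]}] L.~Yang, Arithmetic distribution of tempered components of cuspidal representations of GL$(3)$, Math. Z. {\bf 303} (2023), article 66.

\end{description}

\end{document}
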